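\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\def\F{{\mathbb{F}}}
\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\cO{{\mathcal{O}}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The $p$-rank of the point-hyperplane incidence matrix\\ over rings of integers modulo $p^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dhar and Dvir bounded the size of Kakeya sets in $(\Z/p^k\Z)^n$ from below by the $\F_p$-rank of the point-hyperplane incidence matrix, and left the value of this rank open. We determine it asymptotically in every dimension, uniformly as $p^k\to\infty$. It is an explicit multiple of $p^{k(n-1)}/k^{n-2}$. We also find the asymptotic rank for affine hyperplanes, together with the limiting distribution of the elementary divisors. For flats of codimension at least two, we show that the rank is always a positive proportion of the number of points.
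\end{abstract}

\section{Introduction}

Let $q=p^k$ be a prime power and let $R=\Z/q\Z$. A vector in $R^n$ is {\em primitive} if it is non-zero modulo $p$. Throughout, $\rank$ means rank over $\F_p$, and the dimension $n$ is fixed.

\begin{define}[Incidence matrices]
The matrix $W_{q,n}$ has rows and columns indexed by $R^n$. Its $(x,b)$ entry is $1$ if $\langle x,b\rangle=0$ and $0$ otherwise. Its submatrix on the primitive vectors is denoted $W^*_{q,n}$. The matrix $A_{q,n}$ is the incidence matrix between the points of $R^n$ and the affine hyperplanes $\{x : \langle x,b\rangle=c\}$, where $b$ is primitive and $c\in R$.
\end{define}

Up to repeated rows and columns, $W^*_{q,n}$ is the incidence matrix of a projective Hjelmslev space. Its rank over the rationals was found in \cite{LV14}. For $k=1$ the rank over $\F_p$ is a classical result of coding theory.

\begin{thm}[\cite{GD68,MM68,Smi69}]\label{thm:classical}
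For every prime $p$ we have $\rank(W_{p,n})=\binom{p+n-2}{n-1}+1$.
\end{thm}

Interest in $k>1$ comes from Kakeya sets, which are subsets of $R^n$ containing a line in every direction. Dhar and Dvir \cite{DD21} proved the Kakeya conjecture for square-free moduli. For prime powers they showed that every Kakeya set has at least $\rank(W_{q,n})$ points, and they raised the problem of estimating this rank.

The conjecture was then proved for prime powers by Arsovski \cite{Ars24}, and for all moduli by Dhar \cite{Dha24}. The first arXiv version of \cite{Ars24} and its refinement in \cite{Dha24} give a lower bound of order $(q/k)^n$ for $\rank(A_{q,n})$, and hence one of order $(q/k)^{n-1}$ for $\rank(W_{q,n})$. {\L}aba and Trainor \cite{LT24} compared the ranks of these matrices and proved upper bounds of order $q^n$ for $\rank(A_{q,n})$. Recently Dvir \cite{Dvi26} improved the upper bound for large $k$, by showing that $\rank(A_{q,n})$ is at most the size of any Kakeya set. For suitable $k$ there are Kakeya sets of size $O(q^n/k^{n-1})$ \cite{Dha24}. These results do not determine the order of magnitude of either rank.

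Our main result is an asymptotic formula. Set
$$\lambda=k-\frac{k-1}{p},\qquad \theta_n=1+\frac1p+\cdots+\frac1{p^{n-1}}.$$
Unless we say otherwise, $o(1)$ tends to zero as $q\to\infty$ through all prime powers, with no restriction on the relative sizes of $p$ and $k$.

\begin{thm}[Rank of $W_{q,n}$]\label{thm:W}
Let $n\ge2$. Then
$$\rank(W^*_{q,n})=(1+o(1))\,\frac{\theta_n\theta_{n-1}}{(n-1)!}\cdot\frac{q^{n-1}}{\lambda^{n-2}}
\qquad\text{and}\qquad
\rank(W_{q,n})=\frac{1+o(1)}{1-p^{2-2n}}\,\rank(W^*_{q,n}).$$
\end{thm}

For $k=1$ this agrees with Theorem~\ref{thm:classical}. The proof passes through the affine case.

\begin{thm}[Rank of $A_{q,n}$]\label{thm:A}
Let $n\ge1$. Then
$$\rank(A_{q,n})=(1+o(1))\,\frac{\theta_n}{n!}\cdot\frac{q^n}{\lambda^{n-1}}.$$
\end{thm}

In particular, the upper bound that comes from small Kakeya sets has the right order of magnitude.

The $\F_p$-rank counts the elementary divisors that are prime to $p$. Over finite fields all the elementary divisors are known \cite{CSX06}. Over $R$ we find their distribution for large $k$.

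\begin{thm}[Elementary divisors]\label{thm:smith}
Let $n\ge2$, and let $e_1,\ldots,e_{q^n}$ be the $p$-adic valuations of the diagonal entries in the Smith normal form of the integer matrix $A_{q,n}$. For every real $t$, as $k\to\infty$ and uniformly in $p$,
$$q^{-n}\,\bigl|\{j: e_j\le tk\}\bigr|\longrightarrow\Pr[U_1+\cdots+U_{n-1}\le t],$$
where the $U_i$ are independent and uniform on $[0,1]$.
\end{thm}

Finally, the loss of a power of $k$ is special to hyperplanes. A {\em flat of codimension $r$} is the solution set of $r$ equations $\langle x,b_i\rangle=c_i$ in which the $b_i$ are linearly independent modulo $p$.

\begin{thm}[Higher codimension]\label{thm:flats}
Let $2\le r\le n$. The incidence matrix between points and flats of codimension $r$ in $R^n$ has rank at least $\frac1{n!}\bigl(\frac{p}{p+1}\bigr)^nq^n$.
\end{thm}

The scope of these results is limited in two ways. First, they settle the rank problem of \cite{DD21} only asymptotically. We obtain an exact formula only when the normal vectors lie in a single chart (Theorem~\ref{thm:chart}). Second, they make no progress on the arithmetic Kakeya conjecture (see \cite{GR19}), which is the main open relative of the Kakeya problem over $\Z/N\Z$.

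\subsection{Overview of the proof}

We regard a function on $R^n$ as a polynomial $g(y_1,\ldots,y_n)$. Its sums over the hyperplanes with normal $b$ are the coefficients of $g(z^{b_1},\ldots,z^{b_n})$ modulo $z^q-1=(z-1)^q$. This leads to tensor powers of the Vandermonde matrix $(z^{ab})$, which can be diagonalized using Gaussian binomial coefficients. That idea is due to Arsovski and was developed by Dhar \cite{Ars24,Dha24}. It is also an instance of interpolation along a $P$-ordering \cite{Bha97}. We apply it on the chart $b_1=1$, where $y_1$ becomes part of the coefficient ring. There it computes the rank exactly.

The main step is to show that different charts contribute almost independently. We construct a polynomial that vanishes to order $q$ on one chart and only to order $o(q)$ on another. Multiplying by such cutoffs makes the matrix block triangular at a negligible cost, and this proves Theorem~\ref{thm:A}. For $W^*_{q,n}$ we use the same cutoffs on the side of the points. There we also need that each cutoff can be inverted on its own chart, up to a factor $(z-1)^{o(q)}$.

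To pass from $W^*_{q,n}$ to $W_{q,n}$, we show that the non-primitive rows and columns add almost nothing, except through the block where they meet. That block is a copy of $W_{q/p^2,n}$, which accounts for the factor $1/(1-p^{2-2n})$.

\subsection{Organization}

Section~\ref{sec:chart} treats a single chart. In Section~\ref{sec:affine} we construct the cutoffs and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:W} is proved in Section~\ref{sec:W}. Sections~\ref{sec:smith} and~\ref{sec:flats} contain the proofs of Theorems~\ref{thm:smith} and~\ref{thm:flats}.

\section{Warm-up 1: A single chart}\label{sec:chart}

Let
$$\Lambda=\F_p[z]/(z^q-1),\qquad \Gamma=\F_p[y_1,\ldots,y_n]/(y_1^q-1,\ldots,y_n^q-1).$$
With $T=z-1$ we have $\Lambda=\F_p[T]/(T^q)$. For $g=\sum_{x\in R^n}g_xy^x\in\Gamma$ and $b\in R^n$, write
$$g(z^b)=\sum_{x\in R^n}g_xz^{\langle x,b\rangle}\in\Lambda.$$

\begin{define}[Rank at precision $Q$]
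For $B\subseteq R^n$ and an integer $0\le Q\le q$, let $r(B,Q)$ be the rank of the $\F_p$-linear map
$$g\longmapsto\bigl(g(z^b)\bmod T^Q\bigr)_{b\in B}.$$
Set $r(B,Q)=0$ for $Q<0$. When $B$ consists of all primitive vectors, we write $r_n(Q)$ for $r(B,Q)$.
\end{define}

The coefficient of $z^c$ in $g(z^b)$ is the sum of the $g_x$ over the set $\langle x,b\rangle=c$. Hence $\rank(A_{q,n})=r_n(q)$. By duality, $r(B,Q)$ is also the dimension of the span of the functions
\begin{equation}\label{eq:dual}
x\longmapsto\text{coefficient of $T^j$ in }z^{\langle x,b\rangle}\qquad(b\in B,\ 0\le j<Q).
\end{equation}

For a unit $u\in R$, the substitution $z\mapsto z^u$ is an automorphism of $\Lambda$ preserving each ideal $(T^Q)$. So multiplying elements of $B$ by units does not change $r(B,Q)$. Every primitive vector is a unit multiple of a unique element of one of the {\em charts}
$$B_i=\{b\in R^n:\ b_i=1\text{ and }b_j\in pR\text{ for all }j<i\},\qquad 1\le i\le n.$$

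\begin{lem}[Diagonalizing the Vandermonde matrix]\label{lem:vand}
Let $\omega$ be a unit in a commutative ring, and put $D_a(\omega)=\prod_{c=1}^a(\omega^c-1)$.
\begin{enumerate}
\item For all integers $a,b\ge0$, the product $\prod_{c=0}^{a-1}(\omega^b-\omega^c)$ is divisible by $D_a(\omega)$.
\item The matrix $(\omega^{ab})_{0\le a,b<s}$ can be brought to the diagonal form $(D_a(\omega))_{0\le a<s}$ by invertible row and column operations.
\end{enumerate}
\end{lem}
\begin{proof}
We have
$$\prod_{c=0}^{a-1}(\omega^b-\omega^c)=\omega^{\binom a2}\,D_a(\omega)\binom ba_{\omega}.$$
The Gaussian binomial coefficient on the right is an integer polynomial in $\omega$, equal to $0$ for $b<a$ and to $1$ for $b=a$. This gives the first statement. Replacing the monomials $Y^a$ by the monic polynomials $\prod_{c<a}(Y-\omega^c)$ is a unitriangular row operation. By the identity, the result is a diagonal matrix times a unitriangular matrix. This gives the second statement.
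\end{proof}

Let $v_p$ denote the $p$-adic valuation. In $\Lambda$, the element $z^c-1$ is a unit times $T^{p^{v_p(c)}}$. Therefore $D_a(z)$ and $D_a(z^p)$ are units times $T^{w(a)}$ and $T^{pw(a)}$ respectively, where
\begin{equation}\label{eq:w}
w(a)=\sum_{c=1}^ap^{v_p(c)}=a+\sum_{j\ge1}(p^j-p^{j-1})\lfloor a/p^j\rfloor.
\end{equation}
Write $t_+=\max(t,0)$. For $0\le l\le m$, define
$$S_{m,l}(Q)=\sum_{a\in\Z_{\ge0}^m}\Bigl(Q-p\sum_{j\le l}w(a_j)-\sum_{j>l}w(a_j)\Bigr)_+.$$

\begin{thm}[Exact rank on a chart]\label{thm:chart}
For $1\le i\le n$ and $Q\le q$ we have $r(B_i,Q)=S_{n-1,i-1}(Q)$.
\end{thm}
\begin{proof}
We may assume $Q\ge1$. On $B_i$ the variable $y_i$ is always sent to $z$. So the image of $\Gamma$ is the module over $\Lambda/(T^Q)$ generated by the functions $b\mapsto\prod_{j\ne i}z^{a_jb_j}$ with $0\le a_j<q$. Up to repeated columns, these functions are the rows of the Kronecker product of $i-1$ copies of $(z^{pab})_{0\le a,b<q}$ and $n-i$ copies of $(z^{ab})_{0\le a,b<q}$.

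By Lemma~\ref{lem:vand}, this product is equivalent to a diagonal matrix. Its entries are the powers $T^e$ with $e=p\sum_{j\le i-1}w(a_j)+\sum_{j>i-1}w(a_j)$, for $a\in\{0,\ldots,q-1\}^{n-1}$. Such an entry generates an ideal of dimension $(Q-e)_+$. The remaining terms of $S_{n-1,i-1}(Q)$ vanish because $w(a)\ge a$.
\end{proof}

For the rest of the paper, $M$ is the least integer with $p\,w(M)\ge q$.

\begin{lem}[Counting]\label{lem:count}
We have $M=o(q)$. For fixed $0\le l\le m$, uniformly in $Q\le q$,
$$S_{m,l}(Q)=\frac{Q_+^{m+1}}{p^l\,(m+1)!\,\lambda^m}+o\Bigl(\frac{q^{m+1}}{\lambda^m}\Bigr).$$
\end{lem}
\begin{proof}
For $0<a<q$, only the terms with $j\le k-1$ occur in \eqref{eq:w}. Dropping their floors gives $\lambda a$, so
\begin{equation}\label{eq:defect}
0\le\lambda a-w(a)\le\sum_{j=1}^{k-1}\min(p^j,a)\le\min\Bigl\{\frac{2q}{p},\ a\Bigl(2+\log_2\frac qa\Bigr)\Bigr\}.
\end{equation}
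As $q\to\infty$ we have $\max(p,\lambda)\to\infty$ and $q/\lambda\to\infty$. Hence $w(a)=\lambda a+o(q)$ uniformly for $a\le\min(q-1,2q/\lambda)$. Since $w$ is increasing and $w(q)\ge q$, it follows that
\begin{equation}\label{eq:F}
|\{a\ge0:w(a)<tq\}|=(t+o(1))\,q/\lambda\qquad\text{uniformly for }0\le t\le1.
\end{equation}
Taking $t=1/p$ gives $M=q/(p\lambda)+o(q)=o(q)$.

Let $\nu_j$ be the measure with mass $\lambda/q$ at each point $pw(a)/q$ if $j\le l$, and at each point $w(a)/q$ if $j>l$. Then
$$S_{m,l}(Q)=\frac{q^{m+1}}{\lambda^m}\int\Bigl(\frac Qq-t_1-\cdots-t_m\Bigr)_+d\nu_1(t_1)\cdots d\nu_m(t_m).$$
For $0\le c\le1$ we have $\int(c-t)_+\,d\nu_j(t)=\int_0^c\nu_j([0,t))\,dt$. So by \eqref{eq:F} we can replace the $\nu_j$ one at a time by Lebesgue measure on $[0,\infty)$, divided by $p$ when $j\le l$. Each replacement changes the integral by $o(1)$. The resulting integral is $p^{-l}(Q/q)_+^{m+1}/(m+1)!$.
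\end{proof}

\section{Warm-up 2: Affine hyperplanes}\label{sec:affine}

We now separate the charts from one another.

\begin{define}[Cutoffs]
For $1\le i<j\le n$, let
$$h_{ij}=\prod_{c=0}^{M-1}\bigl(y_i-y_j^{pc}\bigr)\in\Gamma.$$
For $1\le i\le n$, let $h_i=\prod_{j>i}h_{ij}$, so that $h_n=1$.
\end{define}

\begin{lem}[Action of the cutoffs]\label{lem:cutoff}
If $b\in B_j$ with $j>i$, then $h_i(z^b)=0$. If $b\in B_i$, then $h_i(z^b)$ is a unit times $T^{(n-i)M}$.
\end{lem}
\begin{proof}
If $b\in B_j$ with $j>i$, then $b_j=1$ and $b_i=p\beta$ for some integer $\beta\ge0$. Thus
$$h_{ij}(z^b)=\prod_{c<M}\bigl((z^p)^\beta-(z^p)^c\bigr).$$
By Lemma~\ref{lem:vand} this is divisible by $D_M(z^p)$, which is zero because $pw(M)\ge q$.

If $b\in B_i$, each of the $(n-i)M$ factors of $h_i(z^b)$ has the form $z-z^{pcb_j}$. This is congruent to $T$ modulo $T^p$, so it is a unit times $T$.
\end{proof}

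\begin{lem}[The charts are almost independent]\label{lem:glue}
For every $Q\le q$,
$$\sum_{l=0}^{n-1}S_{n-1,l}\bigl(Q-(n-1)M\bigr)\le r_n(Q)\le\sum_{l=0}^{n-1}S_{n-1,l}(Q).$$
\end{lem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:chart} and the subadditivity of rank.

For the lower bound, put $Q'=Q-(n-1)M$, which we may assume is positive. For each $i$, choose a subspace $G_i\subseteq\Gamma$ of dimension $r(B_i,Q')$ on which evaluation on $B_i$ modulo $T^{Q'}$ is injective. Take $g_i\in G_i$, not all zero, and let $g=\sum_ih_ig_i$. Let $i$ be the largest index with $g_i\ne0$, and pick $b\in B_i$ with $g_i(z^b)\not\equiv0\pmod{T^{Q'}}$. By Lemma~\ref{lem:cutoff},
$$g(z^b)=h_i(z^b)\,g_i(z^b)\not\equiv0\pmod{T^Q}.$$
So $r_n(Q)\ge\sum_i\dim G_i$, and Theorem~\ref{thm:chart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemmas~\ref{lem:count} and~\ref{lem:glue} give
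\begin{equation}\label{eq:rn}
r_n(Q)=(1+o(1))\,\frac{\theta_n\,q^n}{n!\,\lambda^{n-1}}\qquad\text{whenever }q-o(q)\le Q\le q.
\end{equation}
The theorem is the case $Q=q$.
\end{proof}

\section{The rank of $W_{q,n}$}\label{sec:W}

In this section $n\ge2$.

\subsection{The lower bound}

Let $\Gamma_i$ be the subalgebra of $\Gamma$ generated by $y_i$ and the $y_j^p$ with $j\ne i$. Note that $h_i\in\Gamma_i$. Put $L=2(n-1)M$, so that $L=o(q)$.

\begin{lem}[Inverting a cutoff on its chart]\label{lem:invert}
There is $\alpha_i\in\Gamma_i$ such that $(\alpha_ih_i)(z^x)=T^L$ for every $x\in B_i$.
\end{lem}
\begin{proof}
In the power series ring $\F_p[[X,Y]]$, with maximal ideal $\mathfrak m$, consider
$$h=\prod_{c<M}\bigl(1+X-(1+Y)^c\bigr),\qquad f=\prod_{c<M}\bigl(1+Y-(1+X)^{pc}\bigr).$$
Their lowest homogeneous parts are $\prod_{c<M}(X-cY)$ and $Y^M$. Divide a form of degree $2M$ by the first of these, which is monic in $X$. The remainder has degree less than $M$ in $X$, so it is divisible by $Y^M$. Hence $\mathfrak m^{2M}\subseteq(h,f)+\mathfrak m^{2M+1}$. By Nakayama's lemma, $X^{2M}=\alpha h+\beta f$ for some power series $\alpha,\beta$.

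For $j>i$, substitute the nilpotent elements $X=y_i-1$ and $Y=y_j^p-1$ of $\Gamma_i$. Then $h$ becomes $h_{ij}$, and $\alpha$ becomes some $\alpha_{ij}\in\Gamma_i$. At $z^x$ with $x\in B_i$, the image of $f$ takes the value $\prod_{c<M}((z^p)^{x_j}-(z^p)^c)$. This is divisible by $D_M(z^p)=0$. So $(\alpha_{ij}h_{ij})(z^x)=T^{2M}$, and we can take $\alpha_i=(y_i-1)^{2(i-1)M}\prod_{j>i}\alpha_{ij}$.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\rank(W^*_{q,n})\ge\theta_n\cdot r_{n-1}(q-L)$.
\end{lem}
\begin{proof}
We may assume $L<q$. Let $\tau:\Lambda\to\F_p$ take the coefficient of $z^0$ in the basis $z^0,\ldots,z^{q-1}$. For $g\in\Gamma$, define a function on primitive vectors by
$$F_g(x)=\tau(g(z^x))=\sum_{b:\ \langle x,b\rangle=0}g_b.$$
If $g$ involves only monomials $y^b$ with $b$ primitive, then $F_g$ lies in the column space of $W^*_{q,n}$.

Fix $i$, and write $b'\in R^{n-1}$ for $b$ with its $i$th coordinate deleted. Let $E_i$ be the span of the monomials $y^b$ for which $b'$ is primitive. This space is stable under multiplication by $\Gamma_i$. So
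$$V_i=\{F_g:\ g\in h_iE_i\}$$
lies in the column space of $W^*_{q,n}$. By Lemma~\ref{lem:cutoff}, the functions in $V_i$ vanish on $B_j$ for all $j>i$. This triangular structure gives
\begin{equation}\label{eq:tri}
\rank(W^*_{q,n})\ge\sum_{i=1}^n\dim\bigl(V_i|_{B_i}\bigr).
\end{equation}

Take $g=h_i\alpha_i(y_i-1)^sy^b$, where $s\ge0$, $b_i=0$ and $b'$ is primitive. By Lemma~\ref{lem:invert}, $V_i|_{B_i}$ contains the function
$$x\longmapsto\tau\bigl(T^{L+s}z^{\langle x',b'\rangle}\bigr).$$
The pairing $(f,f')\mapsto\tau(ff')$ on $\Lambda$ is non-degenerate. So the functionals $f\mapsto\tau(T^{L+s}f)$ span a space of dimension $q-L$. They all vanish on $T^{q-L}\Lambda$, and therefore they span the dual of $\Lambda/(T^{q-L})$.

Let $H$ be the span of the functions \eqref{eq:dual} on $R^{n-1}$, taken over all primitive normals at precision $q-L$. Then $\dim H=r_{n-1}(q-L)$. The map $x\mapsto x'$ identifies $B_i$ with the subgroup $(pR)^{i-1}\times R^{n-i}$, and we have shown that $V_i|_{B_i}$ contains the restriction of $H$ to this subgroup. The space $H$ is invariant under translations, so its restrictions to the $p^{i-1}$ cosets have equal dimensions. Each of these dimensions is therefore at least $p^{1-i}\dim H$. Substituting in \eqref{eq:tri} proves the lemma.
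\end{proof}

\subsection{The upper bounds}

We use one bound when $p$ is large and another when $p$ is bounded. Incidence matrices modulo $1$ are understood to have rank $1$.

\begin{lem}[Large $p$]\label{lem:largep}
We have $\rank(W_{q,n})\le\rank(A_{q,n-1})+O\bigl(q^{n-1}/(p\,k^{n-2})\bigr)$, where the implied constant depends only on $n$.
\end{lem}
\begin{proof}
Split the rows into those in $B_1$, those in the other charts, and the non-primitive ones. The remaining rows are repetitions. Every vector is a multiple of a primitive vector, so any function of a single linear form lies in the span of the affine hyperplanes.

On $B_1\cong R^{n-1}$, each column is a function of a single linear form. So these rows have rank at most $\rank(A_{q,n-1})$. The other charts split into $\sum_{i\ge2}p^{n-i}\le2p^{n-2}$ residue classes modulo $p$. Each class is a copy of $(pR)^{n-1}$, and for the same reason contributes at most $\rank(A_{q/p,n-1})$. The non-primitive rows form a copy of $W_{q/p,n}$ with repeated columns. Iterating,
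$$\rank(W_{q,n})\le\rank(A_{q,n-1})+O(p^{n-2})\sum_{j=0}^{k-1}\rank(A_{p^j,n-1}).$$
By Theorem~\ref{thm:A}, the $j$th term of the sum is $O(p^{j(n-1)}/(j+1)^{n-2})$, uniformly in $p$ and $j$. Since $k/(j+1)\le k-j$, the sum is $O((q/p)^{n-1}/k^{n-2})$.
\end{proof}

Let $W_0$ be obtained from $W_{q,n}$ by setting to zero every entry whose row and column are both non-primitive.

\begin{lem}[Bounded $p$]\label{lem:smallp}
For $k\ge2$ we have $\rank(W_0)\le2+\theta_n\theta_{n-1}\,p^{2n-3}\,S_{n-2,n-2}(q/p)$.
\end{lem}
\begin{proof}
Delete the row and the column indexed by $0$, which changes the rank by at most $2$. A non-zero vector can be written as $x=p^i\tilde x$ with $i<k$ and $\tilde x$ primitive. The class $[x]\in\P\F_p^{n-1}$ of $\tilde x$ is well defined. If the $(x,b)$ entry of $W_0$ is non-zero, then one of $x,b$ is primitive, so $[x]$ and $[b]$ are orthogonal. Hence $W_0$ is a sum of blocks, one for each of the $\theta_n\theta_{n-1}p^{2n-3}$ orthogonal pairs of classes. We show that each block has rank $S_{n-2,n-2}(q/p)$.

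Act on $x$ by an invertible matrix and on $b$ by its inverse transpose, and then rescale by units. We may thus assume that the rows of the block are $p^i\tilde x$ and its columns are $p^j\tilde b$, where
$$\tilde x=(1,x_2,x_3,\ldots,x_n),\qquad\tilde b=(b_1,1,b_3,\ldots,b_n),$$
and all the $x_l$ and $b_l$ shown lie in $pR$.

For $i\ge1$, we claim that the row $p^i\tilde x$ is the sum of the primitive rows $\tilde x+(0,c,0,\ldots,0)$ over $c\in p^{k-i}R$. In column $p^j\tilde b$, that sum counts the $c$ with
$$p^j\bigl(\langle\tilde x,\tilde b\rangle+c\bigr)=0.$$
If $j=0$, the count is $1$ when $p^i\langle\tilde x,\tilde b\rangle=0$ and is $0$ otherwise. If $j\ge1$, the set of solutions is invariant under adding $q/p$, so the count is $0$ modulo $p$. In both cases we get the entry of $W_0$, which proves the claim. So we can delete the non-primitive rows without changing the rank. By the symmetric argument we can then delete the non-primitive columns.

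Write $x_l=p\xi_l$ and $b_l=p\beta_l$. What remains is the matrix of the relation
$$\xi_2+\sum_{l\ge3}p\beta_l\,\xi_l\equiv-\beta_1\pmod{q/p}.$$
After reordering coordinates, this is the incidence matrix between points and hyperplanes with normals in the last chart, in dimension $n-1$ and modulo $q/p$. Its rank is $S_{n-2,n-2}(q/p)$ by Theorem~\ref{thm:chart}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}

Put
$$\rho=\frac{\theta_n\theta_{n-1}}{(n-1)!}\cdot\frac{q^{n-1}}{\lambda^{n-2}}.$$
By Lemma~\ref{lem:lower} and \eqref{eq:rn},
\begin{equation}\label{eq:low}
\rank(W^*_{q,n})\ge(1-o(1))\rho.
\end{equation}
Every sequence $q\to\infty$ has a subsequence on which either $p\to\infty$, or $p$ is constant and $k\to\infty$. It is enough to treat these two cases.

Suppose $p\to\infty$. Then $\theta_n$, $\theta_{n-1}$ and $1-p^{2-2n}$ tend to $1$. Lemma~\ref{lem:largep} and Theorem~\ref{thm:A} give
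$$\rank(W^*_{q,n})\le\rank(W_{q,n})\le(1+o(1))\rho.$$
Together with \eqref{eq:low}, this proves both formulas.

Now let $p$ be fixed. Lemmas~\ref{lem:smallp} and~\ref{lem:count} give
$$\rank(W_0)\le\theta_n\theta_{n-1}p^{2n-3}\cdot\frac{(q/p)^{n-1}}{p^{n-2}(n-1)!\,\lambda^{n-2}}+o(\rho)=(1+o(1))\rho.$$
Since $W^*_{q,n}$ is a submatrix of $W_0$, both have rank $(1+o(1))\rho$. This is the first formula.

Write $W_{q,n}=W_0+C$. The matrix $C$ is supported on the non-primitive rows and columns, and its entry at $(px,pb)$ records whether $\langle x,b\rangle\equiv0\pmod{q/p^2}$. So $\rank(C)=\rank(W_{q/p^2,n})$. Choose a largest non-singular square submatrix $E$ of $W^*_{q,n}$. The Schur complement of $E$ in $W_0$ has rank
$$\rank(W_0)-\rank(W^*_{q,n})=o(\rho).$$
Since $C$ vanishes on all rows and columns that meet $E$, the Schur complements of $E$ in $W_{q,n}$ and in $W_0$ differ by $C$. Hence
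$$\rank(W_{q,n})=(1+o(1))\rho+\rank(W_{q/p^2,n}).$$
Setting $u_k=\rank(W_{p^k,n})/\rho$, we get
$$u_k=1+o(1)+(p^{2-2n}+o(1))\,u_{k-2}.$$
As $p^{2-2n}<1$, the sequence $u_k$ is bounded and converges to $1/(1-p^{2-2n})$. \qed

\section{Elementary divisors}\label{sec:smith}

We use the following standard fact about lattices over a finite extension $\cO$ of $\Z_p$ that is a discrete valuation ring. Valuations are normalized so that $v_p(p)=1$.

\begin{fact}\label{fact:stable}
Let $f:K\to N$ and $f':K'\to N'$ be injective maps of $\cO$-lattices such that $f'$ extends $f$. Suppose $K\subseteq K'\subseteq p^{-c}K$ and $N\subseteq N'\subseteq p^{-c}N$. Then the ordered valuations of the elementary divisors of $f$ and of $f'$ differ by at most $c$.
\end{fact}

Indeed, $p^cf$ factors through $f'$, and $p^cf'$ factors through $f$. Composing with integral maps cannot decrease any of the ordered valuations.

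\begin{proof}[Proof of Theorem~\ref{thm:smith}]
Fix $J\ge1$, let $k>J$, and put $m=p^{k-J}$. Let $\cO$ be $\Z_p$ with the $p^J$th roots of unity adjoined. Over $\cO$, the matrix $A_{q,n}$ represents the map
$$\cO[y_1,\ldots,y_n]/(y_i^q-1)_{i\le n}\longrightarrow\bigoplus_{b\in B_1\cup\cdots\cup B_n}\cO[z]/(z^q-1),\qquad g\mapsto(g(z^b))_b.$$
It is injective, because every character of $R^n$ factors through $\langle\cdot,b\rangle$ for some primitive $b$. It also commutes with translations by the subgroup $mR^n$, which has order $p^{nJ}$. Replace the source and the target by the direct sums of their projections onto the characters $\chi$ of this subgroup. The projectors have denominator $p^{nJ}$. So by Fact~\ref{fact:stable}, each valuation changes by at most $nJ$.

Each character accounts for $m^n$ elementary divisors. Let $\chi$ be non-trivial, of order $s$. After a change of basis in $R^n$, we may assume that $\chi$ sends $y_1^m$ to a primitive $s$th root of unity $\omega$, and sends $y_l^m$ to $1$ for $l\ge2$. The summand indexed by $b$ has a non-zero $\chi$-part exactly when some $p^J$th root of unity $\eps$ satisfies $\eps^{b_1}=\omega$ and $\eps^{b_l}=1$ for $l\ge2$. As $b$ is primitive and $\omega\ne1$, this means that $b=(1,s\beta_2,\ldots,s\beta_n)$. The $\chi$-part is then
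$$\cO'=\cO[z]/(z^m-\omega).$$

The $\chi$-part of the source is free over $\cO'$, with $z$ acting as $y_1$ and with basis $\prod_{l\ge2}y_l^{a_l}$ for $0\le a_l<m$. Up to repeated columns, the map has matrix $(z^{sa\beta})_{0\le a,\beta<m}^{\otimes(n-1)}$. By Lemma~\ref{lem:vand}, it is equivalent to the diagonal matrix with entries $\prod_{l\ge2}D_{a_l}(z^s)$.

These entries lie in the subring $\Z_p[\omega][z]/(z^m-\omega)$. This is the cyclotomic discrete valuation ring in which $z$ is a primitive $ms$th root of unity. In it $z^s$ is a primitive $m$th root of unity, so $z^{sc}-1$ has valuation $p^{v_p(c)}/(m(1-1/p))$ for $0<c<m$. By \eqref{eq:defect} for the modulus $m$, the diagonal entry has valuation
$$t_a=\sum_{l\ge2}\frac{w(a_l)}{m(1-1/p)}=k\sum_{l\ge2}\frac{a_l}{m}+O(J).$$
It is divisible by $p^{\lfloor t_a\rfloor}$ and divides $p^{\lceil t_a\rceil}$. So multiplication by it on $\cO'$ has $m$ elementary divisors over $\cO$, all with valuation within $1$ of $t_a$.

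As $k\to\infty$, the vectors $(a_l/m)_{l\ge2}$ equidistribute in $[0,1]^{n-1}$. Thus every non-trivial character has the stated limiting distribution, uniformly in $p$. The trivial character accounts for a proportion $p^{-nJ}\le2^{-nJ}$ of the elementary divisors. Letting $J\to\infty$ finishes the proof.
\end{proof}

\section{Flats of higher codimension}\label{sec:flats}

With two linear forms, the series that replaces \eqref{eq:w} converges geometrically. This removes the dependence on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
A flat of codimension two is a disjoint union of flats of codimension $r$, so we may assume $r=2$. Let $d$ be the largest integer with $(1+1/p)d<q$. The polynomials of degree at most $d$ form a subspace of $\Gamma$ of dimension
$$\binom{d+n}{n}\ge\frac{(d+1)^n}{n!}\ge\frac1{n!}\Bigl(\frac{pq}{p+1}\Bigr)^n.$$
It suffices to show that the coefficients of a non-zero $g$ in this subspace cannot sum to zero over every flat of codimension two. Suppose they do.

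Let $\ord$ be the valuation on $\F_p(z_1,z_2)$ given by the order of vanishing at $(1,1)$. Write each integer $a\ge0$ as $\sum_j(\beta_j+p\gamma_j)p^{2j}$ with $0\le\beta_j,\gamma_j<p$, and put
$$s_a=z_1^{\sum_j\beta_jp^j}\,z_2^{\sum_j\gamma_jp^j}.$$
By our assumption, every value $g(z_1,z_2,s_{a_3},\ldots,s_{a_n})$ lies in the ideal $(z_1^q-1,z_2^q-1)$, and so has order at least $q$. For $a\ne a'$ we have $\ord(s_a-s_{a'})=p^j$, where $p^{2j}$ is the largest power of $p^2$ dividing $a-a'$. So for $0\le a\le\alpha$,
\begin{equation}\label{eq:denom}
\sum_{0\le a'\le\alpha,\ a'\ne a}\ord(s_a-s_{a'})\le\alpha\Bigl(1+\sum_{j\ge1}\frac{p^j-p^{j-1}}{p^{2j}}\Bigr)=\Bigl(1+\frac1p\Bigr)\alpha.
\end{equation}

Regard $g(z_1,z_2,y_3,\ldots,y_n)$ as a polynomial in $y_3,\ldots,y_n$, of total degree $e\le d$. Let $f(z_1,z_2)\ne0$ be the coefficient of a monomial $\prod_ly_l^{\alpha_l}$ of degree $e$. Then $\ord f\le\deg f\le d-e$. Lagrange interpolation in each variable gives the coefficient formula (see \cite{KP12})
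$$f=\sum_{0\le a_l\le\alpha_l}\frac{g(z_1,z_2,s_{a_3},\ldots,s_{a_n})}{\prod_{l\ge3}\ \prod_{0\le a'\le\alpha_l,\ a'\ne a_l}(s_{a_l}-s_{a'})}.$$
By \eqref{eq:denom}, $\ord f\ge q-(1+1/p)e>d-e$, which is a contradiction.
\end{proof}

\end{document}
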